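\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.} }{$\Box$\medskip}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{Local dilations of semigroups of CP maps on quantum spin lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

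\begin{abstract}
We determine how local a dilation of a translation invariant Markov semigroup of finite range on a spin system over $\Z^d$ can be. If $d\le 2$, there is always an endomorphic dilation whose tails decay faster than exponentially. In every dimension there is one whose tails at distance $R$ are $O(R^{-2})$. If $d\ge 3$, the exponent $2$ is the best possible, even when only one map of the semigroup is to be dilated. We also construct a locality preserving CP map on a chain that has no local dilation, answering a question of Piroli and Cirac.

\textbf{Key words and phrases.} completely positive maps, dilations, quantum spin systems, Lieb--Robinson bounds, sums of squares.
\end{abstract}

\section{Introduction}

A quantum spin system over $\Z^d$ is the $C^*$-algebra $A=\bigotimes_{x\in\Z^d}M_q(\C)$. A Markov semigroup on $A$ is a point-norm continuous semigroup $\{\Theta_t\}$ of unital completely positive (CP) maps. We say that it has finite range if it commutes with the translations, and its generator enlarges supports by a bounded amount and obeys the Leibniz rule on operators that are far apart. A dilation of a unital CP map is a $*$-homomorphism $j$, from $A$ into the operators of the system coupled to a reservoir, that gives back the map when the reservoir is averaged out. Our reservoirs are also spread over the lattice, and they start in a product state. The \emph{tail} $\tau_j(R)$ measures the part of $j(a)$ that reaches farther than $R$ from the support of $a$, and $j$ is \emph{local} if the tail decays exponentially. (Section~\ref{prelim} has the precise definitions.)

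A one-parameter semigroup of CP maps can always be dilated to endomorphisms (\cite{Bh}, \cite{BS}, \cite{MS}). In \cite{So}, Solel proved an analogue of And\^o's theorem: two commuting CP maps on a von Neumann algebra dilate to two commuting endomorphisms. For three maps this fails (see \cite{SS}). Solel's theorem applies, for instance, to a CP map on a spin chain together with the shift. However, none of these constructions keeps track of position. A dilation is meant to explain an irreversible evolution by a reversible one, and for an extended system the explanation should be as local as the evolution itself. In this paper we ask whether this can be achieved.

Work on lattice semigroups usually assumes from the start that the generator is a sum of local terms, each of the form of \cite{GKS} and \cite{Li} (a ``GKSL generator''). Lieb--Robinson bounds for such semigroups are in \cite{Po} and \cite{NVZ}. Fock space dilations for certain classes of them were constructed in \cite{GSS} and \cite{DGS}, and efficient circuits that simulate them in \cite{TYM} and \cite{SWYZ}. We assume complete positivity only for the semigroup as a whole. The answer then depends on the dimension and, as in Solel's setting, it changes between two and three.

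Our positive result is Theorem~\ref{main}. Every Markov semigroup of finite range has an endomorphic dilation that commutes with the translations and satisfies $\tau(R)=O(R^{-2})$. If $d\le2$, it has one with $\tau(R)=O(e^{-\lambda R})$ for every $\lambda$.

Theorem~\ref{lower} shows that both statements are sharp. For $d\ge3$ and each $m\ge1$ we give a semigroup of finite range such that, for every $t>0$, \emph{every} dilation of the single map $\Theta_t$ satisfies
$$\tau(R)\ge cR^{-2-\frac1{2m}},$$
and this rate is attained. The semigroup describes collective spontaneous emission by two-level atoms. It also follows that a local circuit, with ancillas of any dimension, needs depth at least $c\varepsilon^{-1/5}$ to reproduce $\Theta_t$ within $\varepsilon$ on two-site observables (Corollary~\ref{circuit}).

The proofs attach to the generator a positive matrix valued trigonometric polynomial $C$, its symbol. Each factorization $C=F^*F$ gives a dilation whose tail is controlled by the Fourier tail of $F$ (Theorem~\ref{flow}). For $d\le2$ one can take $F$ to be a polynomial. This is the Fej\'er--Riesz theorem, which in two variables is due to Scheiderer \cite{Sch} for scalars and to Dritschel \cite{D2} (see also the addendum \cite{DKMV}) for matrices. For general $d$, the square root $C^{1/2}$ is Lipschitz \cite{PS}, but a better factor is needed. Theorem~\ref{factor} provides one with Fourier tail $O(R^{-2})$.

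Our examples are built from the biquadratic form of Choi and Lam (\cite{Ch}, \cite{CL}). The idea that such forms obstruct \emph{smooth} sums of squares is taken from \cite{BBCP}. Our way of extracting a factorization from an arbitrary dilation is related to the covariance tests for networks in \cite{ANDC}.

In Section~\ref{single} we show that continuous time is essential: a locality preserving CP map may fail to have a local dilation already for $d=1$. The example has finite bond dimension, so it settles a question raised in \cite{PC} and repeated in \cite{SCTS}.

Two features of our setting should be kept in mind. The reservoir starts in a product state, and tails are measured on that state rather than in operator norm. The second choice makes the lower bounds stronger, but the upper bounds are not claimed in operator norm.

\section{Preliminaries: Dilations and generators}\label{prelim}

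Inner products are linear in the second variable, and $\T^d=(\R/2\pi\Z)^d$ carries its normalized Haar measure. We write $\alpha\lesssim\beta$ for $\alpha\le c\beta$ with a constant $c$. On $\Z^d$ we use the supremum norm and set $X^R=\{y:\dist(y,X)\le R\}$. For finite $X$, $A_X$ is the subalgebra of $A$ supported in $X$, and $A_\loc$ is the union of these. The translations of $A$ are denoted by $\sigma_x$.

\begin{definition}\label{dil}
Let $A$ be represented unitally on a Hilbert space $H$.
\begin{enumerate}
\item[(1)] A reservoir is an infinite tensor product $K=\bigotimes_{x\in\Z^d}(K_x,\Omega_x)$ of Hilbert spaces with unit vectors. We write $\Omega=\bigotimes\Omega_x$, $K_Y=\bigotimes_{y\in Y}K_y\subseteq K$ and $Wh=h\otimes\Omega$.
\item[(2)] A dilation of a unital CP map $\Theta$ on $A$ is a unital $*$-homomorphism $j:A\to B(H\otimes K)$ with $W^*j(a)W=\Theta(a)$.
\item[(3)] For finite $Y$, let $E_Y$ be the span of the operators $h\mapsto bh\otimes k$, where $b\in A_Y$ and $k\in K_Y$. The tail of $j$ is
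$$\tau_j(R)=\sup\{\,|X|^{-1}\dist(j(a)W,E_{X^R}):\ X\ne\emptyset\text{ finite},\ a\in A_X,\ \norm a\le1\,\}.$$
We call $j$ local if $\tau_j(R)=O(e^{-\lambda R})$ for some $\lambda>0$.
\end{enumerate}
\end{definition}

The closure $E$ of $\bigcup E_Y$ is the Hilbert $A$-module $A\otimes K$. If $\tau_j(R)\to0$, then $j(A)W\subseteq E$, so the GNS correspondence of $\Theta$ sits inside a module that has a spatial structure. A circuit of depth $D$ made of nearest neighbour channels, with ancillas in a product state, has a dilation with $\tau_j(D)=0$: purify the ancillas and dilate each gate.

\begin{definition}\label{range}
A Markov semigroup on $A$ has finite range if it commutes with the translations, its generator $L$ is defined on $A_\loc$, and there is an $r$ such that
\begin{enumerate}
\item[(i)] $L(A_X)\subseteq A_{X^r}$ for every finite $X$, and
\item[(ii)] $L(ab)=L(a)b+aL(b)$ whenever $a\in A_X$, $b\in A_Y$ and $\dist(X,Y)>r$.
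\end{enumerate}
\end{definition}

To describe such generators, fix $h=h^*$ and $u_1,\dots,u_N$ in $A_\loc$, and an $N\times N$ matrix $C(\theta)$ of trigonometric polynomials with $C(\theta)\ge0$ on $\T^d$. The indices $\mu,\nu$ will run over $\Z^d\times\{1,\dots,N\}$, and $x$ is called the site of $(x,k)$. Set
$$h_x=\sigma_x(h),\qquad u_{(x,k)}=\sigma_x(u_k),\qquad C_{(x,k),(y,l)}=\int e^{i(y-x)\cdot\theta}C(\theta)_{kl}\,d\theta .$$
For $a\in A_\loc$, consider the finite sum
\begin{equation}\label{gen}
L(a)=\sum_x i[h_x,a]+\frac12\sum_{\mu,\nu}C_{\mu\nu}\big(u_\mu^*[a,u_\nu]+[u_\mu^*,a]u_\nu\big).
\end{equation}
We call $C(\theta)$ the \emph{symbol}. The map $L$ satisfies (i) and (ii), and
\begin{equation}\label{gamma}
\Gamma(a,b):=L(a^*b)-L(a)^*b-a^*L(b)=\sum_{\mu,\nu}C_{\mu\nu}[a,u_\mu]^*[b,u_\nu].
\end{equation}

\begin{proposition}\label{form}
The generator of a Markov semigroup of finite range has the form (\ref{gen}) on $A_\loc$.
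\end{proposition}

\begin{proof}
For a finitely supported $P:\Z^d\to\Z_q^2$, let $w_P$ be the corresponding tensor product of Weyl unitaries. These are an orthonormal basis of $A_\loc$ with respect to the trace, and $w_P^*w_Sw_P=\chi(S,P)w_S$ for a nondegenerate bicharacter $\chi$.

Let $\pi_\Lambda$ be the trace preserving expectation onto $A_\Lambda$. Then $L_\Lambda=\pi_\Lambda L|A_\Lambda$ generates the CP semigroup $\lim_n(\pi_\Lambda\Theta_{t/n})^n$. By \cite{GKS}, it is the sum of an inner $*$-derivation and of
$$\frac12\sum C^\Lambda_{PQ}\big(w_P^*[\,\cdot\,,w_Q]+[w_P^*,\,\cdot\,]w_Q\big)$$
for a unique positive matrix $C^\Lambda$, indexed by the nonzero $P,Q$ supported in $\Lambda$. Thus $C^\Lambda$ is determined by the identity $\pi_\Lambda\Gamma(a,b)=\sum C^\Lambda_{PQ}[a,w_P]^*[b,w_Q]$ on $A_\Lambda$.

We have $\operatorname{tr}(w_S^*L_\Lambda w_S)=\sum_PC^\Lambda_{PP}(\chi(S,P)-1)$. If $S$ and $S'$ are supported at sites $x$ and $y$ with $|x-y|>r$, condition (ii) gives
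$$\sum_PC^\Lambda_{PP}(\chi(S,P)-1)(\chi(S',P)-1)=0.$$
Averaging over $S$ and $S'$ shows that $C^\Lambda_{PP}=0$ when $x,y\in\supp P$. By positivity, $C^\Lambda_{PQ}=0$ unless both supports have diameter at most $r$.

Next let $|x-y|>2r$, $a\in A_{\{x\}}$ and $b\in A_{\{y\}}$. Then $\sum C^\Lambda_{PQ}[a,w_P]^*[b,w_Q]=0$, and the two commutators lie in the disjoint tensor factors over $\{x\}^r$ and $\{y\}^r$. The maps $[\,\cdot\,,w_P]$ on $A_{\{x\}}$ with $x\in\supp P$ are linearly independent. Hence $C^\Lambda_{PQ}=0$ if $x\in\supp P$ and $y\in\supp Q$.

For $Z\subseteq\Lambda$, uniqueness gives $C^Z_{PQ}=\sum_SC^\Lambda_{P+S,Q+S}$, where $S$ is supported in $\Lambda\setminus Z$. Only $S=0$ contributes once $Z\supseteq(\supp P\cup\supp Q)^r$. So the matrices stabilize to a positive, translation invariant matrix of finite range. Take for $u_1,\dots,u_N$ representatives, up to translation, of the $w_P\ne I$ whose support has diameter at most $r$. Then (\ref{gamma}) holds.

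Subtracting the second sum in (\ref{gen}) from $L$ now leaves a translation invariant $*$-derivation of $A_\loc$. On $A_X$ it equals $i[g_X,\cdot\,]$, for a unique self-adjoint $g_X$ in the span of the $w_P$ whose support meets $X$. By uniqueness, the coefficient $c_P$ of $w_P$ is the same for all $X$ that meet $\supp P$. Let $h$ be the finite sum $\sum c_Pw_P$ over those $P$ whose support has $0$ as its lexicographically first point.
\end{proof}

\section{Factorizations of the symbol}

A \emph{factorization} of $C$ is a measurable function $F$ on $\T^d$, with values in the $n\times N$ matrices for some $n$, such that $F^*F=C$. Its Fourier tail, computed with Hilbert--Schmidt norms, is
$$\varepsilon_F(R)=\Big(\sum_{|x|>R}\norm{\hat F(x)}^2\Big)^{1/2}.$$

We begin with a version of the Cassels--Pfister theorem (compare \cite{Ti}). On rational functions of the real variables $x_1,\dots,x_d$, the involution conjugates the coefficients.

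\begin{lemma}\label{cp}
Let $P$ be a matrix polynomial with $P\ge0$ on $\R^d$, and let $1\le k\le d$. There are a nonzero real polynomial $g_k$, which does not depend on $x_k$, and a matrix polynomial $F_k$ such that $g_k^2P=F_k^*F_k$.
\end{lemma}

\begin{proof}
A positive matrix of rational functions is congruent to a diagonal one. By Artin's solution of Hilbert's seventeenth problem, it therefore has the form $Z^*Z$ with $Z$ rational. Write $P=Z^*Z$, where $Z$ has $n$ rows.

Let $\mathbb F$ be the field of complex rational functions in the variables other than $x_k$, and let $D=\mathbb F[x_k]$. For a $D$-submodule $\mathcal Y$ of $\mathbb F(x_k)^n$, set $\mathcal Y^\#=\{v:y^*v\in D\text{ for all }y\in\mathcal Y\}$. If $\mathcal Y$ is finitely generated of rank $n$, then so is $\mathcal Y^\#$, and $\mathcal Y^{\#\#}=\mathcal Y$. The module $\mathcal Z$ generated by the columns of $Z$ satisfies $\mathcal Z\subseteq\mathcal Z^\#$. Put $\mathcal Y=\mathcal Z+(D^n+\mathcal Z)^\#$. Then
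$$\mathcal Y^\#=\mathcal Z^\#\cap(D^n+\mathcal Z)=\mathcal Z+(D^n\cap\mathcal Z^\#)=\mathcal Y .$$

Let $\deg v$ be the largest degree in $x_k$ of an entry of $v$. Leading coefficients cannot cancel in $v^*v$, so $\deg v^*v=2\deg v$. In particular, nonzero elements of $\mathcal Y$ have degree at least $0$. Choose a basis of $\mathcal Y$ with the least sum of degrees, and let $B$ have these vectors as columns. Their leading coefficient vectors are independent over $\mathbb F$, since a relation would let us lower one of the degrees. Hence $\deg\det B$ is the sum of the degrees.

Since $\mathcal Y^\#=\mathcal Y$, the matrix $B^*B$ is invertible over $D$, so this sum is $0$. Thus every column has degree $0$, and $B^*B$ has entries in $\mathbb F$. Write $B^*B=B_1^*B_1$ over $\mathbb F$, and $Z=BB_2$ with $B_2$ over $D$. Then $P=(B_1B_2)^*(B_1B_2)$, and it remains to clear denominators.
\end{proof}

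The next theorem is known (\cite{Sch}, \cite{D2}, \cite{DKMV}). For completeness we deduce it from the strictly positive case \cite{D1}: a matrix trigonometric polynomial that is positive definite on $\T^d$ has a factorization that is a trigonometric polynomial.

\begin{theorem}\label{fr}
If $d\le2$, then $C$ has a factorization that is a trigonometric polynomial.
\end{theorem}

\begin{proof}
We may assume that $d=2$. Let $\mathcal O=\C[z^{\pm1},w^{\pm1}]$, and let $\mathcal S$ be the set of its elements that have no zero on the torus. Substitute $z=(x_1-i)/(x_1+i)$ and $w=(x_2-i)/(x_2+i)$, and apply Lemma~\ref{cp}, with $k=2$, to $(1+x_1^2)^n(1+x_2^2)^nC$ for large $n$. The factor has degree at most $n$ in $x_2$. Dividing it by $(x_2+i)^n$, we obtain $C=F^*F$ with $F$ over $\C(z)[w]$. As $F$ is bounded on the torus, its coefficients have no poles on $|z|=1$. So $F$ has entries in $\mathcal S^{-1}\mathcal O$.

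Let $\mathcal M$ be the intersection of $\mathcal O^N$ with the $\mathcal S^{-1}\mathcal O$-span of the rows of $F$. Let $G$ be a matrix whose rows generate $\mathcal M$ over $\mathcal O$. Then $F=BG$ and $G=B'F$ with $B,B'$ over $\mathcal S^{-1}\mathcal O$. Hence $C=G^*H_0G$, where
$$H_0=\epsilon I+B^*(I-\epsilon B'^*B')B$$
is positive definite on the torus for small $\epsilon>0$.

We claim that $C$ belongs to $\mathcal N=\{G^*HG:H\text{ over }\mathcal O\}$. We know that $sC\in\mathcal N$ for some $s\in\mathcal S$. So it suffices to show that $s$ acts injectively on $M_N(\mathcal O)/\mathcal N$ after localizing at any maximal ideal $\mathfrak m$ that contains $s$. By construction, $s$ acts injectively on $\mathcal O^N/\mathcal M$ and on $\mathcal O^N/\mathcal M^*$, where $\mathcal M^*$ is the module of adjoint columns. The ring $\mathcal O_{\mathfrak m}$ is regular of dimension two, so the Auslander--Buchsbaum formula shows that $\mathcal M_{\mathfrak m}$ is free. Now $M_N(\mathcal O)/\mathcal N$ is an extension of $\mathcal O^N\otimes(\mathcal O^N/\mathcal M)$ by $(\mathcal O^N/\mathcal M^*)\otimes\mathcal M$. At $\mathfrak m$, the element $s$ acts injectively on both. This proves the claim.

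Thus $C=G^*H_1G$ with $H_1=H_1^*$ over $\mathcal O$. Choose $s\in\mathcal S$, positive on the torus, such that $sH_0$ is over $\mathcal O$. Choose a real trigonometric polynomial $p$ with $ps$ uniformly close to $1$. Then $H=H_1+ps(H_0-H_1)$ is a positive definite trigonometric polynomial and $C=G^*HG$. Factor $H$.
\end{proof}

For general $d$ we shall combine the $d$ rational factorizations of Lemma~\ref{cp}. The point is that they can all be nearly singular only on a set that behaves as if it had codimension two. For a polynomial $g$ and $x\in\R^d$, let $\delta_g(x)$ be the Euclidean distance from $x$ to the \emph{complex} zero set of $g$.

\begin{lemma}\label{volume}
Let $d\ge2$, and let $g_1,\dots,g_d$ be nonzero polynomials such that $g_k$ does not depend on $x_k$. For a ball $B\subseteq\R^d$ and $0<\ell\le1$,
$$|\{x\in B:\ \delta_{g_k}(x)\le\ell\text{ for all }k\}|\lesssim\ell^2 .$$
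\end{lemma}

\begin{proof}
Let $g\ne0$ and $J=[-\ell,\ell]^d$. We use, after rescaling, the equivalence of norms on polynomials of bounded degree. If $\delta_g(x)\le\ell$, then $\sup_{x+J}|g|\lesssim\ell\sup_{x+J}|\partial_kg|$ for some $k$. Moreover, $|\partial_kg|$ exceeds half of this supremum on a fixed proportion of $x+J$. So a fixed proportion of $x+J$ lies in one of the sets $U_k=\{|g|\le c\ell|\partial_kg|\}$. Integrating over $x$ in a bounded measurable set $Y\subseteq\{\delta_g\le\ell\}$, we get
$$|Y|\lesssim\sum_k|U_k\cap(Y+J)|.$$

In one variable, $|g'/g|\le\sum|t-t_i|^{-1}$, where the $t_i$ are the roots. Hence almost every line parallel to the $k$th axis meets $U_k$ in a set of length $O(\ell)$. If $\mathrm{pr}_k$ deletes the $k$th coordinate, it follows that
\begin{equation}\label{proj}
|Y|\lesssim\ell\sum_k|\mathrm{pr}_k(Y+J)|.
\end{equation}
In particular $|Y|\lesssim\ell$, in any number of variables.

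Now let $Y$ be the set in the statement. Then $\mathrm{pr}_k(Y+J)$ is a bounded subset of $\{\delta_{g_k}\le(1+\sqrt d)\ell\}\subseteq\R^{d-1}$, so it has measure $O(\ell)$. Apply (\ref{proj}) with $g=g_1$.
\end{proof}

\begin{lemma}\label{besov}
Let $F$ and $\delta\ge0$ be Lipschitz functions on $\T^d$. Suppose that $|\{\delta\le\ell\}|\lesssim\ell^\gamma$, where $0<\gamma<4$, and that $F$ is $C^3$ on $\{\delta>0\}$ with third derivatives $O(\delta^{-2})$. Then $\varepsilon_F(R)\lesssim R^{-1-\gamma/2}$.
\end{lemma}

\begin{proof}
The third difference of $F$ with step $s$ in the $k$th direction is $O(s)$ everywhere. It is $O(s^3\delta^{-2})$ where $\delta\ge cs$, for a large constant $c$. By Parseval's identity,
$$\sum_x|e^{isx_k}-1|^6\norm{\hat F(x)}^2\lesssim s^{2+\gamma}+s^6\int_{\delta\ge cs}\delta^{-4}\lesssim s^{2+\gamma}.$$
Average over $0<s<2\pi/R$. The mean of $|e^{isx_k}-1|^6$ is bounded below when $|x_k|>R$. Now sum over $k$.
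\end{proof}

\begin{theorem}\label{factor}
For every $d$, the symbol $C$ has a factorization with $\varepsilon_F(R)=O(R^{-2})$.
\end{theorem}

\begin{proof}
We may assume that $d\ge2$. In a chart $\theta_k=\theta_k^0+2\arctan x_k$, the function $P=\prod(1+x_k^2)^nC$ is a positive matrix polynomial for large $n$. We first factor $P$ on a ball $B\subseteq\R^d$. Throughout, $|\alpha|\le3$.

Take $g_k,F_k$ from Lemma~\ref{cp}. If some $g_k$ is constant, then $P$ has a polynomial factor and we use it. Otherwise put $\delta_k=\delta_{g_k}$ and $\delta=\max_k\delta_k$. Let $\Delta_k$ be the regularized distance to the zero set of $g_k$ \cite[Chapter VI, Theorem 2]{St}. It is comparable to $\delta_k$, smooth where $\delta_k>0$, and satisfies $|\partial^\alpha\Delta_k|\lesssim\delta_k^{1-|\alpha|}$. On $\{\delta>0\}$ define
$$\rho=\Big(\sum_k\Delta_k^8\Big)^{1/8},\qquad S=(P+\rho^2)^{1/2}.$$
Then $\rho$ is comparable to $\delta$, is $C^3$, and satisfies $|\partial^\alpha\rho|\lesssim\rho^{1-|\alpha|}$.

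For a unit vector $v$, the function $f=\ip v{Pv}$ is nonnegative and has locally bounded second derivatives. Taylor's formula gives, on bounded sets and uniformly in $v$,
\begin{equation}\label{glaeser}
|\nabla f|\lesssim f^{1/2},\qquad f(y)\lesssim f(x)+|x-y|^2 .
\end{equation}
Fix a point and work in an eigenbasis of $S$, with eigenvalues $s_a\ge\rho$. By polarization, the $(a,b)$ entry of $\partial(S^2)$ is $O(s_a+s_b)$. As $\partial(S^2)=S\,\partial S+(\partial S)S$, we get $\norm{\partial S}\lesssim1$. For $|\alpha|=2,3$, the Leibniz rule gives inductively $S\,\partial^\alpha S+(\partial^\alpha S)S=O(\rho^{2-|\alpha|})$. Differentiating $SS^{-1}=I$ as well, we obtain
\begin{equation}\label{sbound}
\norm{\partial^\alpha S}\lesssim\rho^{1-|\alpha|}\quad(\alpha\ne0),\qquad \norm{S\,\partial^\alpha(S^{-1})}\lesssim\rho^{-|\alpha|}.
\end{equation}

Suppose that $\delta_k(x)>0$. On the complex ball of radius $\delta_k(x)/2$ about $x$, the function $|g_k|$ is comparable to $|g_k(x)|$, as one sees by factoring $g_k$ on complex lines through $x$. On the real part of this ball, (\ref{glaeser}) gives $\norm{F_kv}=|g_k|f^{1/2}\lesssim|g_k(x)|\,\norm{S(x)v}$. Since $F_kv$ is a polynomial of bounded degree, the same bound holds on the complex ball. By Cauchy's estimates,
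$$\norm{\partial^\alpha(F_k/g_k)\,S^{-1}}\lesssim\delta_k^{-|\alpha|}.$$
Let $F_0$ be the column with blocks $(\Delta_k/\rho)^4F_k/g_k$, each extended by zero where $\delta_k=0$. Because of the fourth power, $F_0$ is $C^3$ on $\{\delta>0\}$. It satisfies $F_0^*F_0=P$ and $\norm{(\partial^\alpha F_0)S^{-1}}\lesssim\rho^{-|\alpha|}$.

The factor $F_0$ need not be continuous at $\{\delta=0\}$, so we use it only for the small eigenvalues of $P$. Set
$$F=\begin{pmatrix}S-\rho^2S^{-1}\\ \rho F_0S^{-1}\end{pmatrix}.$$
Since $P=S^2-\rho^2$, we have $F^*F=(S-\rho^2S^{-1})^2+\rho^2-\rho^4S^{-2}=P$. The estimates above give $\norm{\partial^\alpha F}\lesssim\delta^{1-|\alpha|}$ for $\alpha\ne0$. Also, $F$ differs by $O(\delta)$ from the column with blocks $P^{1/2}$ and $0$, so it extends continuously to $\{\delta=0\}$. That set lies in an algebraic hypersurface, which almost every line meets finitely often. Hence $F$ is Lipschitz on $B$.

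Finally, choose finitely many smooth functions $\phi$ on $\T^d$, each compactly supported in a chart, with $\sum\phi^2=1$. The column of the functions $\phi\prod(1+x_k^2)^{-n/2}F$ is a factorization of $C$. By Lemma~\ref{volume}, each of its blocks satisfies the hypotheses of Lemma~\ref{besov} with $\gamma=2$. (Away from the support of $\phi$, interpolate between $\delta$ and the constant $1$.)
\end{proof}

\section{Dilations of semigroups}

In this section $H$ is the space of the universal representation of $A$, and $M=A''$. Thus every bounded map on $A$ has a normal extension to $M$. Part (1) of the next theorem says that $\alpha$ is an endomorphic dilation in the sense used in \cite{So}.

\begin{theorem}\label{flow}
Let $L$ be given by (\ref{gen}), and let $F$ be a factorization of its symbol. There is exactly one Markov semigroup $\{\Theta_t\}$ whose generator extends $L$. There are a reservoir $K$ and a semigroup $\{\alpha_t\}$ of unital normal $*$-endomorphisms of $M\bar\otimes B(K)$, commuting with the translations, such that
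\begin{enumerate}
\item[(1)] $\alpha_t(WW^*)\ge WW^*$ and $W^*\alpha_t(WaW^*)W=\Theta_t(a)$ for $a\in A$;
\item[(2)] $j_t(a)=\alpha_t(a\otimes I)$ is a dilation of $\Theta_t$, and is strongly continuous in $t$ for $a\in A$;
\item[(3)] for every $\lambda>0$ there are constants $c$ and $v$ with
$$\tau_{j_t}(R)\le ce^{vt}\big(e^{-\lambda R}+\varepsilon_F(R/2)\big).$$
\end{enumerate}
\end{theorem}

\begin{proof}
We proceed in five steps.

\emph{Step 1: Finite regions.} Let $\mathfrak k=\ell^2(\Z^d;\C^n)=L^2(\T^d;\C^n)$ and $v_{(x,k)}=e^{ix\cdot\theta}F(\theta)e_k\in\mathfrak k$. Then $\ip{v_\mu}{v_\nu}=C_{\mu\nu}$. Let $K$ be the symmetric Fock space over $L^2(\R_+;\mathfrak k)$. It is a reservoir, with $K_x$ the Fock space over $L^2(\R_+;\C^n)$, and the translations act on it. For a compactly supported step function $f:\R_+\to\mathfrak k$, let $e(f)$ be its exponential vector and let $W_fh=h\otimes e(f)$.

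Choose $r$ so that each term of (\ref{gen}) involves only operators supported within distance $r$ of each site that indexes it. For finite $\Lambda$, define $L^\Lambda$ by restricting all the sums in (\ref{gen}) to sites in $\Lambda$. This is a GKSL generator. Sums over $\nu$ below are restricted in the same way. For $\phi,\psi\in\mathfrak k$, put
$$L^\Lambda_{\phi,\psi}(a)=L^\Lambda(a)+\sum_\nu\big(\ip\phi{v_\nu}[a,u_\nu]+\ip{v_\nu}\psi[u_\nu^*,a]\big).$$
We use the theorem of Hudson and Parthasarathy (\cite{HP}, \cite[Chapter III]{Pa}) in the following form. There is a strongly continuous family of unitaries $U_t\in A_{\Lambda^r}\otimes B(K)$, with $U_t$ acting only on the Fock space of $[0,t]$, such that $j^\Lambda_t(a)=U_t^*(a\otimes I)U_t$ satisfies
\begin{equation}\label{hp}
W_g^*j_t^\Lambda(a)W_f=e^{\ip gf}\,\Pi_t^{g,f}(a),\qquad \frac d{dt}\Pi^{g,f}_t=\Pi^{g,f}_t\circ L^\Lambda_{g(t),f(t)},\quad\Pi_0^{g,f}=\mathrm{id}.
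\end{equation}

Fix $t$, $f$ and $a\in A_X$ with $\norm a\le1$. Let $D_f$ be the Weyl unitary that sends $\Omega$ to $e^{-\norm f^2/2}e(f)$, and put $\xi=D_f^*j^\Lambda_t(a)D_fW$. By (\ref{hp}) and the Weyl relations, $W_g^*\xi=\Pi_t^{f+g,f}(a)$.

Identify $K$ with the $L^2$ space of independent real Brownian motions, one for each standard basis vector of $\mathfrak k$. Let $Z_\nu(s)$, $0\le s\le t$, be the Wiener integral of $v_\nu1_{[t-s,t]}$. In the reversed time $s$, these are complex Brownian motions with $d\bar Z_\mu\,dZ_\nu=C_{\mu\nu}\,ds$. Write $L_s=L^\Lambda_{f(t-s),f(t-s)}$. This differs from $L^\Lambda$ by an inner $*$-derivation, so its propagators are unital CP maps. Consider the linear It\^o equation, in a matrix algebra,
\begin{equation}\label{sde}
d\xi_s=L_s(\xi_s)\,ds+\sum_\nu[\xi_s,u_\nu]\,dZ_\nu(s),\qquad\xi_0=a .
\end{equation}
By It\^o's formula, $m_s=\E[\overline{e(g)}\,\xi_s]$ solves $m_s'=L^\Lambda_{(f+g)(t-s),f(t-s)}(m_s)$. Hence $m_t=\Pi_t^{f+g,f}(a)$ for every $g$, and so $\xi=\xi_t$. Here a random matrix $\zeta$ is regarded as an operator from $H$ to $H\otimes K$, of norm $\norm\zeta=\norm{\E\zeta^*\zeta}^{1/2}$.

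\emph{Step 2: A Lieb--Robinson estimate.} Constants may now depend on $\sup_s\norm{f(s)}$ and on $\lambda$, but not on $\Lambda$, $X$, $a$ or $t$. Suppose that
$$d\zeta=(L_s\zeta+\beta)\,ds+\sum_\nu([\zeta,u_\nu]+\gamma_\nu)\,dZ_\nu ,$$
and put $b_s=\norm{\beta}+\sum_\nu\norm{\gamma_\nu}$. By It\^o's formula and (\ref{gamma}), the derivative of $\E\zeta^*\zeta$ is $L_s(\E\zeta^*\zeta)$ plus
$$\E\Big(\zeta^*\beta+\beta^*\zeta+\sum_{\mu,\nu}C_{\mu\nu}\big([\zeta,u_\mu]^*\gamma_\nu+\gamma_\mu^*[\zeta,u_\nu]+\gamma_\mu^*\gamma_\nu\big)\Big).$$
The propagators are contractions, and the matrix $(C_{\mu\nu})$ has bounded entries and finite range. Therefore
\begin{equation}\label{ito}
\norm{\zeta_s}^2\le\norm{\zeta_0}^2+c\int_0^s\big(\norm{\zeta_{s'}}b_{s'}+b_{s'}^2\big)\,ds' .
\end{equation}
In particular, $\norm{\xi_s}\le1$.

Let $\kappa_s(y)$ be the maximum of $\norm{[\xi_s,b]}$ over the unit ball of $A_{\{y\}}$. Averaging $\xi_s$ over the unitaries at one site after another, we see that
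\begin{equation}\label{comm}
\norm{[\xi_s,b]}\le2\norm b\sum_{y\in Y}\kappa_s(y),\qquad b\in A_Y .
\end{equation}
Apply (\ref{ito}) to $\zeta=[\xi_s,b]$, with $b$ in the unit ball of $A_{\{y\}}$. Here $\beta=[L_s\xi_s,b]-L_s[\xi_s,b]$ and $\gamma_\nu=[\xi_s,[u_\nu,b]]$. The map $L_s$ is a sum of terms $\zeta\mapsto p_1[\zeta,p_2]p_3$, where the $p_i$ are uniformly bounded and are supported in a common set of diameter at most $2r$. The terms that do not involve $y$ commute with $[\,\cdot\,,b]$, and only boundedly many involve $y$. By (\ref{comm}), $b_s\lesssim\sum_{|z-y|\le2r}\kappa_s(z)$. Thus
$$\kappa_s(y)^2\le4\cdot1_X(y)+c\int_0^s\sum_{|z-y|\le2r}\kappa_{s'}(z)^2\,ds'.$$
Gronwall's inequality, applied to $\sup_ye^{4\lambda\dist(y,X)}\kappa_s(y)^2$, gives $\kappa_s(y)\le2e^{vs-2\lambda\dist(y,X)}$. So, for every $\lambda>0$, there is a $v$ with
\begin{equation}\label{lr}
\sum_{y:\ \dist(y,X)\ge R}\kappa_s(y)\lesssim|X|e^{vs-\lambda R}\qquad(R\ge0).
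\end{equation}

\emph{Step 3: The infinite lattice.} Let $X^R\subseteq\Lambda\subseteq\Lambda'$, and let $\xi_s$ and $\xi'_s$ be the solutions of (\ref{sde}) for the two regions. Apply (\ref{ito}), for the region $\Lambda'$, to $\zeta=\xi'-\xi$. Now $\beta$ consists of the additional terms of $L_s$ applied to $\xi_s$, and $\gamma_\nu=[\xi_s,u_\nu]$ for the additional indices $\nu$. All these involve only operators supported at distance at least $R-r$ from $X$. Since $\norm{\zeta}\le2$, it follows from (\ref{comm}) and (\ref{lr}) that, for every $\lambda$ and a suitable $v$,
\begin{equation}\label{cauchy}
\norm{\big(j_t^{\Lambda'}(a)-j_t^\Lambda(a)\big)D_fW}\lesssim|X|e^{vt-\lambda R}.
\end{equation}
The exponential vectors are total. Hence $j_t^\Lambda(a)$ converges strongly as $\Lambda\uparrow\Z^d$, for every $a\in A$ and locally uniformly in $t$. The limit $j_t$ is a unital $*$-homomorphism, and it commutes with the translations.

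By (\ref{cauchy}), the maps $\Pi_t^{g,f}$ converge in the point-norm topology. In particular, $e^{tL^\Lambda}=W^*j^\Lambda_t(\cdot)W$ converges to a Markov semigroup $\Theta_t$. For $a\in A_\loc$ and large $\Lambda$ we have $L^\Lambda a=La$. So $\Theta_t(a)=a+\int_0^t\Theta_s(La)\,ds$, and the generator of $\Theta$ extends $L$. If $\Theta'$ is another such semigroup, then
$$\Theta'_t(a)-e^{tL^\Lambda}(a)=\int_0^t\Theta'_{t-s}(L-L^\Lambda)e^{sL^\Lambda}(a)\,ds .$$
Here $e^{sL^\Lambda}(a)=\E\xi_s$, for $f=0$, so the right side tends to $0$ by (\ref{comm}) and (\ref{lr}). Thus $\Theta'=\Theta$.

\emph{Step 4: The endomorphisms.} Let $K_{[0,t]}$ be the Fock space of $[0,t]$. The map $j_t$ extends to a normal homomorphism of $M$ into $M\bar\otimes B(K_{[0,t]})$. The time shift identifies $K_{[0,t]}\otimes K$ with $K$, and we define $\alpha_t=j_t\otimes\mathrm{id}_{B(K)}$. Write $f_t=f(t+\cdot)$, and let $\Pi$ now denote the limiting maps. For $T\in M\bar\otimes B(K)$,
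$$W_g^*\alpha_t(T)W_f=\exp\Big(\int_0^t\ip{g(s)}{f(s)}\,ds\Big)\,\Pi_t^{g,f}\big(W_{g_t}^*TW_{f_t}\big),$$
as one checks on elementary tensors. The identity $\Pi^{g,f}_{s+t}=\Pi^{g,f}_s\Pi^{g_s,f_s}_t$ holds in finite regions by (\ref{hp}), and it passes to the limit. Hence $\alpha_s\alpha_t=\alpha_{s+t}$. The displayed formula with $f=g=0$ gives the equality in (1). The inequality in (1) holds because $\alpha_t(WW^*)$ is the projection onto the vectors that are in the vacuum after time $t$. This proves (1) and (2).

\emph{Step 5: The tail.} We may assume that $R\ge2r$. Take $f=0$ and $\Lambda=X^{R-r}$, so that $\xi_s$ has values in $A_{X^R}$. Write $v_\nu=v'_\nu+v''_\nu$, where $v'_\nu$ is supported in $X^R$ and $v''_\nu$ in its complement. Correspondingly, $Z_\nu=Z'_\nu+Z''_\nu$, and the two families are independent. Let $\eta_s$ solve (\ref{sde}) with $Z'$ in place of $Z$. Then $\eta_t\in E_{X^R}$.

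The difference $\zeta=\xi_s-\eta_s$ satisfies
$$d\zeta=L^\Lambda\zeta\,ds+\sum_\nu[\zeta,u_\nu]\,dZ'_\nu+\sum_\nu[\xi_s,u_\nu]\,dZ''_\nu .$$
The Gram matrix of the $v'_\nu$ is dominated by $(C_{\mu\nu})$, so
$$\frac d{ds}\E\zeta^*\zeta\le L^\Lambda(\E\zeta^*\zeta)+\sum_{\mu,\nu}\ip{v''_\mu}{v''_\nu}\,\E[\xi_s,u_\mu]^*[\xi_s,u_\nu].$$
As the propagators are positive contractions,
$$\norm{\xi_t-\eta_t}^2\le\int_0^t\Big(\sum_\nu\norm{v''_\nu}\,\norm{[\xi_s,u_\nu]}\Big)^2ds .$$
If the site of $\nu$ is in $X^{R/2}$, then $\norm{v''_\nu}\le\varepsilon_F(R/2)$. By (\ref{comm}) and (\ref{lr}), these indices contribute $O(|X|e^{vs}\varepsilon_F(R/2))$ to the sum, and the others contribute $O(|X|e^{vs-\lambda R/2})$. Together with (\ref{cauchy}), and since $\lambda$ is arbitrary, this proves (3).
\end{proof}

\begin{theorem}\label{main}
Every Markov semigroup of finite range on a spin system over $\Z^d$ has an endomorphic dilation, commuting with the translations and satisfying (1) and (2) of Theorem~\ref{flow}, such that
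$$\tau_{j_t}(R)\le ce^{vt}R^{-2}\qquad(R\ge1).$$
If $d\le2$, it has one such that, for every $\lambda>0$ and suitable $c,v$,
$$\tau_{j_t}(R)\le ce^{vt-\lambda R}.$$
Moreover, for $d\le2$ its generator is the sum of the translates of a single GKSL generator with coefficients in $A_\loc$.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{form} and Theorem~\ref{flow} with Theorem~\ref{factor} or Theorem~\ref{fr}. In the latter case the $v_\nu$ are finitely supported. So, for each standard basis vector $e$ of $\mathfrak k$, the operator $\ell_e=\sum_\nu\ip e{v_\nu}u_\nu$ is in $A_\loc$. These operators are the translates of $n$ of them, and the second sum in (\ref{gen}) equals $\frac12\sum_e(\ell_e^*[a,\ell_e]+[\ell_e^*,a]\ell_e)$.
\end{proof}

\section{Semigroups with no local dilation}

For $p\in\C^3$, with indices taken modulo $3$, define
$$Q(p)=\operatorname{diag}\big(2|p_k|^2+|p_{k-1}|^2\big)-pp^*+\tfrac18|p|^2I .$$
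Without the last term, and for real $p$, this is the form of \cite{CL}.

\begin{lemma}\label{choi}
We have $Q(p)\ge\frac18|p|^2I$. Furthermore, there is an $\epsilon_0>0$ such that no quadratic form $(\sum p_lB_l)^*(\sum p_lB_l)$ in $p\in\R^3$, where the $B_l$ map $\C^3$ into a Hilbert space, has all its coefficients within $\epsilon_0$ of those of $Q$.
\end{lemma}

\begin{proof}
For the first claim we may assume that no $p_k$ vanishes. It then says that $\sum_k(2+y_k)^{-1}\le1$, where $y_k=|p_{k-1}/p_k|^2$. Since $y_1y_2y_3=1$, this is equivalent to $y_1y_2+y_2y_3+y_3y_1\ge3$, which is the inequality between the arithmetic and geometric means.

Suppose that the form equals $Q$, and let $s_{lk}=B_le_k$. The diagonal entries give $\norm{s_{kk}}^2=\frac98$ and $\norm{s_{kl}}\,\norm{s_{lk}}=\frac38$ for $k\ne l$. The coefficient of $p_kp_l$ in the $(k,l)$ entry gives $\ip{s_{kk}}{s_{ll}}+\ip{s_{lk}}{s_{kl}}=-1$. Hence
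$$\norm{s_{11}+s_{22}+s_{33}}^2\le\tfrac{27}8-6\cdot\tfrac58<0 .$$
This contradiction persists under small changes of the coefficients.
\end{proof}

\begin{example}\label{emission}
Let $d\ge3$ and $m\ge1$, and place three qubits at each site. In (\ref{gen}), take $h=0$, let $u_1,u_2,u_3$ be the lowering operators of the three qubits at the origin, and let
$$C(\theta)=Q(p(\theta)),\qquad p(\theta)=\big(e^{i\theta_1}-1,\ e^{i\theta_2}-1,\ i^{1-m}(e^{i\theta_3}-1)^m\big).$$
By Lemma~\ref{choi} and Theorem~\ref{flow}, this defines a Markov semigroup $\{\Theta_t\}$ of finite range.
\end{example}

Fix $t>0$. Let $\omega$ be the product state in which all the qubits are down, with GNS space $H_0$ and cyclic vector $\psi$. Then $u_\nu\psi=0$, and the vectors $u_\nu^*\psi$ are orthonormal. In a finite region put $T=\sum C_{\mu\nu}u_\mu^*u_\nu$. We have $L^\Lambda(a)\psi=-\frac12Ta\psi$, so that $e^{tL^\Lambda}(a)\psi=e^{-tT/2}a\psi$. Also, $T\psi=0$ and $Tu_\nu^*\psi=\sum_\mu C_{\mu\nu}u_\mu^*\psi$. Letting $\Lambda\uparrow\Z^d$, we find that $\omega\circ\Theta_t=\omega$ and
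\begin{equation}\label{defect}
\omega\big(\Theta_t(u_\mu u_\nu^*)-\Theta_t(u_\mu)\Theta_t(u_\nu^*)\big)=G_{\mu\nu},\qquad\text{where }G(\theta)=I-e^{-tC(\theta)}.
\end{equation}
We regard $G$ as a function on $\T^3$.

\begin{lemma}\label{noapprox}
There is a $c>0$ such that the following holds for all large $R$. If $\mathcal H$ is a Hilbert space, $F:\T^3\to B(\C^3,\mathcal H)$ is continuous, and $F'$ is a trigonometric polynomial of degree at most $R$ in each variable, then
$$R^2\norm{F^*F-G}_\infty+R^{2+\frac1{2m}}\norm{F-F'}_{L^2}\ge c .$$
\end{lemma}

\begin{proof}
Suppose that the left side tends to $0$ along a sequence $R\to\infty$. Fix $0<\eta<1$. The positive $\theta_3$ for which $s:=R\theta_3^m$ lies in $[\eta,2\eta]$ form an interval whose length is a multiple of $R^{-1/m}$. So we can choose one of them such that $(F-F')(\cdot,\theta_3)$ has norm $o(R^{-2})$ in $L^2(\T^2)$. For $y\in\R^2$ put
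$$\phi(y)=RF'(y/R,\theta_3),\qquad\chi(y)=RF(y/R,\theta_3).$$
Then $\phi-\chi$ tends to $0$ in $L^2$ of every unit square, uniformly over the squares. From the formula for $G$, we have $\norm{\chi(y)}\lesssim1+|y|$, and $\chi^*\chi-tQ(y_1,y_2,s)\to0$ uniformly on compact sets. The implied constants here and below do not depend on $\eta$.

The frequencies of $\phi$ lie in $[-1,1]^2$, so $\phi$ is equal to its convolution with a fixed Schwartz function. Hence the derivatives of $\phi$ of order at most $3$ are $O(1)$ on $[-1,1]^2$. On this square, $\phi^*\phi-tQ(y_1,y_2,s)$ is bounded in $C^3$ and tends to $0$ in $L^1$. It therefore tends to $0$ in $C^2$. In particular, $\norm{\phi(0)}\lesssim\eta+o(1)$.

Put $B_1=\partial_1\phi(0)$, $B_2=\partial_2\phi(0)$ and $B_3=\phi(0)/s$, and compare the derivatives of order at most $2$ at $0$. The only terms that are not expressed through the $B_l$ are $\phi(0)^*\partial_k\partial_l\phi(0)$ and their adjoints. So the coefficients of $(\sum p_lB_l)^*(\sum p_lB_l)$ are within $O(\eta)+o(1)$ of those of $tQ$. For small $\eta$ this contradicts Lemma~\ref{choi}.
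\end{proof}

In the next theorem the dilation is not assumed to be translation invariant, or to belong to a semigroup, and the spaces $K_x$ are arbitrary.

\begin{theorem}\label{lower}
Let $\{\Theta_t\}$ be the semigroup of Example~\ref{emission}, and let $t>0$. There is a $c>0$ such that every dilation $j$ of $\Theta_t$ satisfies
$$\tau_j(R)\ge cR^{-2-\frac1{2m}}\qquad(R\ge1).$$
Conversely, the semigroup has an endomorphic dilation with $\tau_{j_t}(R)=O(R^{-2-\frac1{2m}})$.
\end{theorem}

\begin{proof}
The function $\tau_j$ is nonincreasing. So it suffices to treat large $R$, and we may assume that $\tau_j(R)\to0$. (Otherwise, work in a representation of $B(H)$ induced by an extension of $\omega$, as explained at the end of the proof.) Then $j(A)W\subseteq E$. The map $b\otimes k\mapsto b\psi\otimes k$ extends to a contraction $V:E\to H_0\otimes K$ with $\ip{V\xi}{V\xi'}=\omega(\xi^*\xi')$. Put
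$$z_\nu=V\big((I-WW^*)j(u_\nu^*)W\big).$$
By (\ref{defect}), $\ip{z_\mu}{z_\nu}=G_{\mu\nu}$.

The space $H_0\otimes K$ is a tensor product over the sites, with reference vector $\psi\otimes\Omega$. For finite $S$, let $\mathcal H(S)$ consist of the vectors that are orthogonal to the reference vector at each site of $S$ and equal to it elsewhere. Then $H_0\otimes K=\bigoplus_S\mathcal H(S)$. For $\nu=(x,k)$, let $z'_\nu$ be the projection of $z_\nu$ on the sum of the $\mathcal H(S)$ with $\emptyset\ne S\subseteq\{x\}^R$. This subspace contains $V(I-WW^*)E_{\{x\}^R}$, so $\norm{z_\nu-z'_\nu}\le\tau_j(R)$.

Choose a point in each nonempty $S$, and let $y(S)\in\Z^3$ consist of its first three coordinates. Put $y(\emptyset)=0$. Let $U(\theta)$ be the unitary that multiplies $\mathcal H(S)$ by $e^{iy(S)\cdot\theta}$. Identify $\Z^3$ with $\Z^3\times\{0\}\subseteq\Z^d$, and define
$$F_n(\theta)e_k=n^{-3/2}\sum_{x\in\{1,\dots,n\}^3}e^{-ix\cdot\theta}U(\theta)z_{(x,k)} .$$
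Define $F'_n$ in the same way from the $z'_\nu$. The frequencies of $F'_n$ are of the form $y(S)-x$ with $S\subseteq\{x\}^R$, so its degree is at most $R$. Since $U(\theta)$ is unitary, Parseval's identity gives $\norm{F_n-F'_n}_{L^2}^2\le3\tau_j(R)^2$. Finally, $F_n^*F_n$ is the $n$th Fej\'er mean of $G$, which converges uniformly to $G$. Apply Lemma~\ref{noapprox} and let $n\to\infty$.

If $\tau_j$ does not tend to $0$, extend $\omega$ to a state of $B(H)$ and let $H_0$ be replaced by its GNS space $H_1\supseteq H_0$. On the operators from $H$ to $H\otimes K$, the semi-inner product $\omega(\xi^*\xi')$ gives a Hilbert space that contains $H_0\otimes K$, and $V$ extends to a contraction into it. Let $U(\theta)$ be the identity on the complement of $H_0\otimes K$. The argument then applies without change, and with the same constant.

For the converse, let $F=C^{1/2}$ and $\delta=|p(\theta)|$. Then $C\ge\delta^2/8$, the first derivatives of $C$ are $O(\delta)$, and the higher ones are bounded. The argument that gave (\ref{sbound}) shows that $F$ is Lipschitz and has third derivatives $O(\delta^{-2})$. Since $|\{\delta\le\ell\}|\lesssim\ell^{2+1/m}$, Lemma~\ref{besov} and Theorem~\ref{flow} apply.
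\end{proof}

Since $m$ is arbitrary, the exponent $2$ in Theorem~\ref{main} cannot be increased for any $d\ge3$. Also, the generator in Example~\ref{emission} is not the sum of the translates of a local GKSL generator. If it were, Theorem~\ref{flow}, with a constant symbol, would give a local dilation.

\begin{corollary}\label{circuit}
Let $\Theta_t$ be as in Theorem~\ref{lower}. Suppose that a unital CP map $\Psi$ has a dilation with $\tau_j(D)=0$, where $D\ge1$, and that $\norm{\Psi(a)-\Theta_t(a)}\le\varepsilon\norm a$ for all $a$ supported on at most two sites. Then $\varepsilon\ge cD^{-5}$, where $c>0$ depends only on $t$ and $m$. In particular, this holds for every nearest neighbour circuit of depth $D$.
\end{corollary}

\begin{proof}
We may assume that $D$ is large. Define $z_\nu$ and $F_n$ as above, using the dilation of $\Psi$ and $R=D$. Then $z_\nu=z'_\nu$ and $F_n=F'_n$. We have $|\ip{z_\mu}{z_\nu}-G_{\mu\nu}|\le3\varepsilon$, and $\ip{z_\mu}{z_\nu}=0$ when the sites are more than $2D$ apart. Hence
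$$\limsup_n\norm{F_n^*F_n-G}_\infty\lesssim D^3\varepsilon+\sum_{|x|>2D}\norm{\hat G(x)} .$$
The last sum is $o(D^{-2})$ because $G$ is smooth. By Lemma~\ref{noapprox}, the left side is at least $cD^{-2}$.
\end{proof}

\section{A single CP map}\label{single}

The counterpart of Definition~\ref{range} for a single unital CP map is that $\Theta(A_X)\subseteq A_{X^r}$, and that $\Theta(ab)=\Theta(a)\Theta(b)$ for $a,b$ that are far apart. Such maps are called locality preserving in \cite{PC}. For them, the analogue of Theorem~\ref{main} fails in every dimension.

The obstruction is Tsirelson's inequality \cite{Ts}. It was used in \cite{BGNP} to show that a causal operation on two systems need not be localizable. To make it act at all distances, we use the parity boxes of \cite{PR} and \cite{BP}, and let the input decide where the boxes are.

\begin{proposition}\label{box}
For $d=1$ and $q=5$ there is a translation invariant unital CP map $\Theta$ such that
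\begin{enumerate}
\item[(1)] $\Theta(A_X)\subseteq A_X$ for every finite $X$;
\item[(2)] $\Theta(ab)=\Theta(a)\Theta(b)$ if $a\in A_X$, $b\in A_Y$ and $\dist(X,Y)\ge2$;
\item[(3)] every dilation $j$ of $\Theta$ satisfies $(R+1)\tau_j(R)\ge1/13$ for all integers $R\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Label a basis of $\C^5$ by the input symbols $\mathsf l_0,\mathsf l_1,\mathsf r_0,\mathsf r_1,\mathsf b$. Label two of the basis vectors also by the output signs $\pm1$. A \emph{block} of an input $s$ is an interval on which $s$ reads $\mathsf l_\alpha\mathsf b\cdots\mathsf b\,\mathsf r_\beta$, possibly with no $\mathsf b$. Distinct blocks are disjoint. Given $s$, choose signs $y_x$ uniformly at random, subject to the condition that their product over each such block is $(-1)^{\alpha\beta}$.

The signs on a proper subset of a block are independent and uniform. So the law of $y|X$ depends only on the blocks contained in $X$, and hence only on $s|X$. For $a\in A_X$, let $\Theta(a)\in A_X$ be the diagonal operator whose entry at $s$ is $\E_s\ip{e_y}{ae_y}$. These definitions are consistent and give a unital CP map satisfying (1). If $\dist(X,Y)\ge2$, a block contained in $X\cup Y$ lies in $X$ or in $Y$. This gives (2).

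Let $X=[-R,0]$ and $Y=[1,R+1]$. At each site take a diagonal self-adjoint unitary whose eigenvalues on the two output vectors are their signs. Let $a$ and $b$ be the products of these unitaries over $X$ and over $Y$. Choose a unit vector $\psi\in H$ that reads $\mathsf l_0\mathsf b\cdots\mathsf b\,\mathsf r_0$ on $X\cup Y$. Choose unitaries $U_\alpha$ at $-R$ and $V_\beta$ at $R+1$ that change the end symbols to $\mathsf l_\alpha$ and $\mathsf r_\beta$. With $\psi_{\alpha\beta}=U_\alpha V_\beta\psi$, we have
$$\ip{j(a)W\psi_{\alpha\beta}}{j(b)W\psi_{\alpha\beta}}=\ip{\psi_{\alpha\beta}}{\Theta(ab)\psi_{\alpha\beta}}=(-1)^{\alpha\beta}.$$

Let $\epsilon>(R+1)\tau_j(R)$. Choose $\xi\in E_{X^R}$ and $\eta\in E_{Y^R}$ within $\epsilon$ of $j(a)W$ and $j(b)W$. Then $\xi$ commutes with $V_\beta$ and $\eta$ commutes with $U_\alpha$. Therefore
$$\ip{\xi\psi_{\alpha\beta}}{\eta\psi_{\alpha\beta}}=\ip{f_\alpha}{g_\beta},\qquad f_\alpha=U_\alpha^*\xi U_\alpha\psi,\quad g_\beta=V_\beta^*\eta V_\beta\psi .$$
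These vectors have norm at most $1+\epsilon$. By the parallelogram law,
$$\Big|\sum_{\alpha,\beta}(-1)^{\alpha\beta}\ip{f_\alpha}{g_\beta}\Big|\le(1+\epsilon)\big(\norm{g_0+g_1}+\norm{g_0-g_1}\big)\le2\sqrt2(1+\epsilon)^2 .$$
On the other hand, the sum is within $4((1+\epsilon)^2-1)$ of $4$. Thus $(1+\epsilon)^2\ge4-2\sqrt2$, which forces $\epsilon>1/13$.
\end{proof}

Products of copies of this map along parallel lines give examples for every $d$.

\begin{remark}
\rm In \cite{PC} it is asked whether every locality preserving channel that is a tensor network of bounded bond dimension has a Stinespring dilation by a quantum cellular automaton. On an open chain of length $n$, the Choi matrix of our map is diagonal. Its entry at the input $s$ and the signs $y$ is
$$2^{-n}\prod_{\text{blocks}}\Big(1+(-1)^{\alpha\beta}\prod_{x\in\text{block}}y_x\Big).$$
This can be computed from left to right with five memory states: an idle state, and four states that record $\alpha$ and the running product. So the bond dimension is at most $5$. The proof of Proposition~\ref{box} excludes a dilation of range $R$ as soon as $n\ge2R+2$. Thus the answer is negative.
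\end{remark}

\end{document}
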